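\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\renewenvironment{proof}{{\bf Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}

\begin{document}
\title{On the Area of Straight-Line Drawings of Series-Parallel Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Every $n$-vertex planar graph has a planar straight-line grid drawing with $O(n^2)$ area. For series-parallel graphs, it has been a long-standing question whether this bound can be improved asymptotically, and even near-linear area had not been ruled out.

We answer both questions. Every $n$-vertex series-parallel graph has a planar straight-line grid drawing with $O(n^{2-\delta})$ area, for an absolute constant $\delta>0$. On the other hand, some $n$-vertex series-parallel graphs need $\Omega(n^{1.006})$ area in every such drawing.
\end{abstract}

\section{Introduction}\label{se:introduction}

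Area is one of the oldest measures of the quality of a graph drawing. For planar straight-line grid drawings of $n$-vertex planar graphs, the worst-case area is $\Theta(n^2)$~\cite{fpp,schnyder}, and treewidth $3$ is enough to force the lower bound. Much less is needed for trees~\cite{chan20} and for outerplanar graphs, where an $O(n^{1.48})$ bound~\cite{df09} was later improved to $O(n^{1+\epsilon})$, for every $\epsilon>0$~\cite{fpr}.

This paper is about the class that lies in between: the graphs of treewidth at most $2$, which include the series-parallel graphs and are the subgraphs of $2$-trees. Determining their area requirements is a well-known open problem; see the survey~\cite{survey}. Biedl~\cite{biedl} showed that $O(n^{3/2})$ area suffices if edges may bend. For straight-line drawings, to our knowledge, the general quadratic bound has only been improved by a constant factor~\cite{zhn}. There are drawings with short edges~\cite{bf,set} or with small span~\cite{span}, but these results do not bound the area. The best published lower bound we know of is $\Omega(n2^{\sqrt{\log n}})$, due to Frati~\cite{frati}, which is in $n^{1+o(1)}$. We prove two results.

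First, there are $n$-vertex $2$-trees whose planar straight-line grid drawings all have area in $\Omega(n^{1.006})$. Thus the near-linear bound for outerplanar graphs does not extend to series-parallel graphs.

Second, every $n$-vertex graph of treewidth at most $2$ has a planar straight-line grid drawing with area in $O(n^{2-\delta})$, for an absolute constant $\delta>0$. Our value of $\delta$ is very small, and the exact exponent remains open.

Both proofs build on the work of Borrazzo and Frati~\cite{bf} on a different parameter, the edge-length ratio. They obtain a lower bound by tracking a geometric quantity, the perimeter, along nested triangles. We track the product of the area and the squared height. They obtain an upper bound for $2$-trees by extracting a ``linear'' $2$-tree, with a rule adapted from Chan~\cite{chan02}, and by crowding its vertices near three points. Each remaining component then hangs from an edge whose length depends only on the pair of points it joins. On the grid, we show that this idea saves height at a large cost in width. We pay that cost by alternating it with a second construction, which gives each component an area proportional to its size. That construction starts from the standard subdivision used to draw planar $3$-trees with prescribed face areas~\cite{brv}.

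Section~\ref{se:preliminaries} contains definitions, Section~\ref{se:lower} the lower bound, Section~\ref{se:upper} the upper bound, and Section~\ref{se:conclusions} some open problems.

\section{Definitions and preliminaries}\label{se:preliminaries}

A \emph{grid point} is a point of $\mathbb Z^2$, and a \emph{row} is a horizontal line with integer $y$-coordinate. A straight-line drawing is a \emph{grid drawing} if its vertices are at grid points. If its bounding box meets $W$ columns and $H$ rows, then its \emph{area} is $W H$. We are free to choose the embedding of the graph.

A \emph{$2$-tree with root $uv$} is obtained from the edge $uv$ by repeatedly adding a vertex adjacent to both ends of an existing edge; the new vertex is an \emph{apex} of that edge. The vertices other than $u$ and $v$ are \emph{internal}. A $2$-tree is \emph{trivial} if it is a single edge. An \emph{apex of} a rooted $2$-tree $G$ is an apex of its root. Each apex $z$ of $G$ determines two \emph{branches} of $G$. These are the $2$-trees with roots $uz$ and $vz$ that consist of everything built on top of those edges. The root and the branches partition the edges of $G$. The \emph{size} $|G|$ is the number of edges of $G$; it is $2n-3$ if $G$ has $n$ vertices.

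For a compact set $R$ in the plane, $a(R)$ is its area and $h(R)$ is its \emph{height}, that is, the length of the range of its $y$-coordinates. The \emph{width} $w(\Delta)$ of a triangle $\Delta$ is the length of a longest horizontal segment in $\Delta$. Hence $a(\Delta)=h(\Delta)w(\Delta)/2$. The following consequence is used throughout.

\begin{lemma}\label{le:sub}
If a triangle $\Delta'\subseteq\Delta$ has $a(\Delta')\geq\varphi\, a(\Delta)$, then $h(\Delta')\geq\varphi\, h(\Delta)$ and $w(\Delta')\geq\varphi\, w(\Delta)$.
\end{lemma}

\begin{proof}
Neither the height nor the width of $\Delta'$ exceeds that of $\Delta$, and their product is at least $\varphi\,h(\Delta)w(\Delta)$.
\end{proof}

\section{A Lower Bound for Series-Parallel Graphs}\label{se:lower}

In this section we prove the following.

\begin{theorem}\label{th:lower}
For every $n\geq 3$, there is an $n$-vertex $2$-tree whose planar straight-line grid drawings all have area in $\Omega(n^{1.006})$.
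\end{theorem}

As in~\cite{frati}, we combine two graphs. The first one forces the drawing to be long.

\begin{lemma}[Frati~\cite{frati}]\label{le:frati}
In every planar straight-line grid drawing of $K_{2,n}$, one side of the bounding box has length in $\Omega(n)$.
\end{lemma}

The second one prevents a drawing with small area from being flat. Let $J_0$ be an edge. For $d\geq1$, let $J_d$ be the rooted $2$-tree with $1000$ apexes whose $2000$ branches are copies of $J_{d-1}$. It has $\Theta(2000^d)$ vertices.

The \emph{region} of a drawn nontrivial rooted $2$-tree $G$ is the union $R$ of the closed triangles formed by its root and its apexes. The \emph{potential} of $G$ is $\Phi(G)=a(R)\,h(R)^2$. We will show that the potential of $J_d$ grows faster than its size.

Fix $d\geq2$ and a planar straight-line drawing of $J_d$, with root $uv$. Let $z_1,\dots,z_r$ be the apexes on one side of the line through $u$ and $v$, and let $T_i$ be the triangle $uvz_i$. By planarity, we can number the apexes so that $z_i$ is in the interior of $T_{i+1}$. Let $T_0$ be the segment $\overline{uv}$. Let $U_i$ and $V_i$ be the regions of the branches with roots $uz_i$ and $vz_i$. We need two geometric lemmata.

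\begin{lemma}\label{le:disjoint}
For $1\leq i<r$, the regions $U_i$ and $V_i$ lie in $T_{i+1}$ and avoid the interior of $T_{i-1}$. No two of $U_1,V_1,\dots,U_{r-1},V_{r-1}$ overlap in a set of positive area.
\end{lemma}

\begin{proof}
Let $B$ be the branch with root $uz_i$, let $s$ be an apex of $B$, and let $\tau$ be the triangle $uz_is$; the case of $vz_i$ is symmetric. The edge $z_is$ does not meet the boundary of $T_{i+1}$, so $\tau\subseteq T_{i+1}$. Since $v$ is a corner of $T_{i+1}$ but not of $\tau$, we have $v\notin\tau$. Every vertex outside $B$ is joined to $v$ by a path that avoids $B$, so no such vertex is in $\tau$. Every edge outside $B$ has an end outside $B$, so no such edge meets the interior of $\tau$.

Thus the interior of $\tau$ avoids the boundary of $T_{i-1}$. As $z_i\notin T_{i-1}$, it avoids $T_{i-1}$. If $\tau'$ is a triangle defined in the same way for another of the considered branches, then each of $\tau$ and $\tau'$ has an interior that avoids the boundary of the other. Since $\tau\neq\tau'$, their interiors are disjoint.
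\end{proof}

\begin{lemma}\label{le:low}
Let $2\leq i<r$. If $a(T_{i+1})\leq\frac12a(T_r)$ and $a(T_{i-1})\geq\frac56a(T_{i+1})$, then one of $U_i$ and $V_i$ has height at most $\frac23h(T_r)$.
\end{lemma}

\begin{proof}
Let $h=h(T_r)$ and $z=z_{i+1}$. We first show that $z$ is within vertical distance $h/2$ of $u$ or of $v$. This is clear if $y(z)$ is between $y(u)$ and $y(v)$. Otherwise, assume by symmetry that $y(u)\leq y(v)<y(z)$. We have $z=fz_r+(1-f)p$, where $p\in\overline{uv}$ and $f=a(T_{i+1})/a(T_r)\leq1/2$. Hence $y(z)-y(v)\leq f\,(y(z_r)-y(v))\leq h/2$.

Now rename $u$ and $v$, if necessary, so that $|y(z)-y(u)|\leq h/2$. Let $s$ be the point at which the ray from $u$ through $z_{i-1}$ meets $\overline{vz}$. The region $U_i$ is a union of triangles with a corner at $u$, so by Lemma~\ref{le:disjoint} it lies in the triangle $uzs$. The point $s$ is at least as far from the line through $u$ and $v$ as $z_{i-1}$ is. Therefore $\overline{sz}$ is at most one sixth of $\overline{vz}$, and $h(U_i)\leq h/2+h/6$.
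\end{proof}

We can now compare consecutive levels of the construction.

\begin{lemma}\label{le:growth}
If every branch of $J_d$ has potential at least $P>0$, then $\Phi(J_d)\geq2300\,P$.
\end{lemma}

\begin{proof}
Scale the drawing, and $P$ with it, so that the region $R$ of $J_d$ has height $1$. Suppose that $a(R)<2300P$. Consider a side of the root with $r\geq 1$ apexes, and write $A_i=a(T_i)$ and $A=A_r$. For $1\le i<r$, both $U_i$ and $V_i$ have height at most $1$, and so have area at least $P$.

Let $I$ be the largest index with $A_I\leq A/2$, where $A_0=0$. The regions $U_i$ and $V_i$ with $I+2\leq i\leq r-1$ lie in $T_r$ and avoid the interior of $T_{I+1}$. Hence $2P(r-I-2)\leq A/2$, that is,
\[ r-I\leq \frac{A}{4P}+2. \]

Call an index $i$ with $2\leq i\leq I-1$ \emph{bad} if $A_{i+1}>\frac65A_{i-1}$, and let $b$ be the number of bad indices. If $I\geq4$, then $A_2\geq2P$, since $T_2$ contains $U_1$ and $V_1$. Therefore
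\[ \prod_{i=3}^{I-1}\frac{A_{i+1}}{A_{i-1}}=\frac{A_IA_{I-1}}{A_2A_3}\leq\Big(\frac{A}{4P}\Big)^2<575^2<\Big(\frac65\Big)^{70}. \]
All the factors are at least $1$, so $b\leq70$; this also holds trivially if $I\le 3$. For an index $2\leq i\leq I-1$ that is not bad, Lemma~\ref{le:low} shows that one of $U_i$ and $V_i$ has area at least $\frac94P$. All the regions with $i\leq I-1$ lie in $T_I$. Thus $\frac{13}{4}P(I-2-b)+2Pb\leq A/2$, which gives
\[ I\leq\frac{2A}{13P}+2+\frac{5b}{13}. \]
Together, the two bounds on $r-I$ and $I$ yield $r\leq\frac{21}{52}\cdot\frac AP+31$. The values of $A$ on the two sides of the root add up to $a(R)$. Hence $1000\leq\frac{21}{52}\cdot2300+62<991$, a contradiction.
\end{proof}

We now prove Theorem~\ref{th:lower}, for which we may assume that $n$ is large. Take the largest $d$ such that $J_d$ has at most $n/2$ vertices, and add apexes to its root until there are $n$ vertices. Consider a planar straight-line grid drawing of this $2$-tree with $W$ columns and $H$ rows. After exchanging the axes, we may assume that $W\geq H$. Then $W\in\Omega(n)$, by Lemma~\ref{le:frati}.

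Every copy of $J_1$ has potential at least $1/2$. By Lemma~\ref{le:growth} and induction, $WH^3\geq\Phi(J_d)\geq2300^{d-1}/2$. Since $\log2300/\log2000>1.018$, we get $WH^3\in\Omega(n^{1.018})$. Thus $(WH)^3=W^2\cdot WH^3\in\Omega(n^{3.018})$, and the theorem follows.

\section{An Upper Bound for Series-Parallel Graphs}\label{se:upper}

This section establishes our main result.

\begin{theorem}\label{th:upper}
There is a constant $\delta>0$ such that every $n$-vertex $2$-tree has a planar straight-line grid drawing with area in $O(n^{2-\delta})$.
\end{theorem}

The drawing is recursive, and each piece of the graph is drawn in a triangle reserved for it. Section~\ref{se:pockets} sets up this recursion and Section~\ref{se:operations} describes three ways of subdividing a triangle. In Section~\ref{se:area} we cut a $2$-tree into small pieces so that each piece has much spare height or much spare width. In Section~\ref{se:trade} we turn spare width into spare height. The two steps are combined in Section~\ref{se:combine}.

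\subsection{Pockets and Refinements}\label{se:pockets}

A \emph{pocket} is a triangle $\Delta$ with a distinguished side, its \emph{base}, that joins two grid points on different rows. The \emph{span} $\sigma(\Delta)$ is the height of the base. A \emph{pocket for} a rooted $2$-tree $G$ is a pocket whose base represents the root of $G$. A \emph{refinement} of $(G,\Delta)$ consists of the following.
\begin{enumerate}[(R1)]
\item A planar straight-line drawing of a subgraph $F$ of $G$. The root of $G$ is drawn as the base of $\Delta$, and the other vertices of $F$ are at grid points in the interior of $\Delta$.
\item A partition of the edges of $G$ into rooted $2$-trees, called \emph{parts}. Their roots are the edges of $F$. An internal vertex of a part is neither in $F$ nor in another part.
\item A pocket contained in $\Delta$ for each nontrivial part. The interiors of these pockets are pairwise disjoint and avoid the drawing of $F$.
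\end{enumerate}
Refining a part inside its pocket yields another refinement of $(G,\Delta)$. If all the parts are trivial, then we have a planar straight-line grid drawing of $G$ in $\Delta$.

For $0<\theta\leq1$, the \emph{$\theta$-corner} of a triangle $\Delta$ at a corner $t$ is the image of $\Delta$ under the homothety with center $t$ and ratio $\theta$.

\begin{lemma}\label{le:basic}
Let $\Delta$ be a triangle with height $h$ and width $w$.
\begin{enumerate}[(a)]
\item If $h,w\geq10$, then for any two reals $y_1,y_2$ the interior of $\Delta$ contains a grid point whose $y$-coordinate differs from both by at least $h/10$.
\item If $\Delta$ is a pocket, then it contains a pocket with the same base, with width $w$, and with height $\sigma(\Delta)$.
\item If $\Delta$ is a pocket with base $\overline{uv}$ and $0<\lambda<1$, then the horizontal line $y=(1-\lambda)y(u)+\lambda y(v)$ meets $\Delta$ in a segment of length at least $\min\{\lambda,1-\lambda\}\,w$.
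\end{enumerate}
\end{lemma}

\begin{proof}
(a) The horizontal sections of length greater than $1$ occupy an interval of $y$-coordinates of length at least $0.9h$. Delete the values within $h/10$ of $y_1$ or $y_2$. At most three intervals remain, with total length at least $h/2$. One of them has an integer in its interior, and the corresponding row contains the required point.

(b) and (c) A longest horizontal section passes through a corner of median $y$-coordinate, and this coordinate is in the $y$-range of the base. The base and this section span the pocket required in (b). Part (c) follows since the length of a section is a concave function of $y$.
\end{proof}

\subsection{Three Operations}\label{se:operations}

The first operation draws all the apexes of the root at once.

\begin{lemma}[Fan]\label{le:fan}
Let $G$ be nontrivial, of size $n$, and let $N\geq1$. Let $\Delta$ be a pocket for $G$ with span $\sigma\geq3$, height $h\geq32N$, and width $w\geq100n$. There is a refinement whose parts are the root and the branches of $G$, in which each branch $B$ has a pocket with width at least $w|B|/(32n)$ and span at least $\sigma/3$. If $|B|\geq n/N$, then the span is at least $h/6$.
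\end{lemma}

\begin{proof}
Let $\Delta=uvt$, with base $\overline{uv}$. For an apex $z_i$, let $m_i\geq2$ be the total size of its two branches, so that $\sum m_i\leq n$.

We first draw any set of apexes \emph{on one row}, in any pocket with base $\overline{uv}$ and width at least $w/2$. Take a row at distance at least $\sigma/3$ from $u$ and $v$, and between them. By Lemma~\ref{le:basic}(c), it meets the pocket in a segment of length at least $w/6$. Reserve for the apexes consecutive subsegments of lengths $m_iw/(6n)>2$. Place $z_i$ at a grid point inside the half of its subsegment that is nearer to the base, and let $g_i$ be the far end of the subsegment. The pockets $uz_ig_i$ and $vz_ig_i$ have span at least $\sigma/3$ and width at least $m_iw/(12n)$. If $\sigma\geq h/2$, then drawing all the apexes in this way proves the lemma.

Suppose that $\sigma<h/2$. By symmetry, let $0=y(u)<y(v)<h/2$ and $y(t)=h$. Let $z_1,\dots,z_r$ be the apexes with $m_i\geq n/N$, and let $o$ be the midpoint of the base. Choose points $t_i=t+s_i(o-t)$ on rows, for $i=1,\dots,r+1$, with
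\[ s_1\in\Big[\frac1{24},\frac1{12}\Big]\qquad\text{and}\qquad s_{i+1}-s_i\in\Big[\frac{m_i}{8n},\frac{m_i}{4n}\Big]. \]
This is possible since $y(t)-y(o)\geq3h/4\geq24N$. We have $s_{r+1}\leq1/3$, so $y(t_i)\geq2h/3$.

Set $t_0=t$. The triangles $ut_it_{i+1}$ and $vt_it_{i+1}$ have area at least $m_i\,a(\Delta)/(16n)$ if $i\geq1$, and at least $a(\Delta)/48$ if $i=0$. The triangle $uvt_{r+1}$ has area at least $\frac23a(\Delta)$. All these areas exceed $h$. Now move each of $t_1,\dots,t_{r+1}$ horizontally, by at most $1/2$, to a grid point. This changes each of these signed areas by at most $h/2$. Hence the triangles $uvt_i$ remain strictly nested, and $a(uvt_{r+1})\geq a(\Delta)/2$.

For $i=1,\dots,r$, place $z_i$ at $t_i$ and give its branches the pockets $ut_it_{i+1}$ and $vt_it_{i+1}$. Their spans are at least $h/6\geq\sigma/3$. Their widths are at least $m_iw/(32n)$, by Lemma~\ref{le:sub}. Draw the other apexes on one row in $uvt_{r+1}$.
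\end{proof}

The second operation draws a single apex. The \emph{split} of $G$ at an apex $z$ has three \emph{outputs}: the branches $G_1$ and $G_2$ with roots $uz$ and $vz$, and the $2$-tree $G_0$ with root $uv$ formed by the remaining edges. Note that $|G|=|G_0|+|G_1|+|G_2|$.

\begin{lemma}[Split]\label{le:split}
Let $\Delta=uvt$ be a pocket for $G$, with base $\overline{uv}$, height $h$, and width $w$. Let $\theta h,\theta w\geq10$, and let $a_0,a_1,a_2\geq0$ satisfy $a_0+a_1+a_2\leq1-2\theta$. There are grid points $t'$, in the interior of the $\theta$-corner at $t$, and $p$, in the interior of $uvt'$, such that the following hold for $\Delta_0=uvp$, $\Delta_1=upt'$, and $\Delta_2=vpt'$.
\begin{enumerate}[(a)]
\item $a(\Delta_i)\geq a_i\,a(\Delta)$, for $i=0,1,2$.
\item Placing $z$ at either $t'$ or $p$ gives a refinement with parts $G_i$ and pockets $\Delta_i$, in which $\Delta_1$ and $\Delta_2$ have span at least $\theta h/10$.
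\item For a prescribed $j\in\{1,2\}$, one of the two placements gives $\sigma(\Delta_j)\geq h(\Delta_j)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $t'$ by Lemma~\ref{le:basic}(a), at vertical distance at least $\theta h/10$ from $u$ and $v$. Then $a(uvt')\geq(1-\theta)a(\Delta)$. Consider the points $p$ of $uvt'$ for which each $\Delta_i$ takes at least a fraction $a_i/(1-\theta)$ of the area of $uvt'$. They form a homothetic copy of $uvt'$ with ratio at least $\theta/(1-\theta)$. By Lemma~\ref{le:sub}, this copy has height at least $\theta h$ and width at least $\theta w$. Choose $p$ in it in the same way as $t'$. This proves (a) and (b).

For (c), the two possible bases of $\Delta_j$ are two of its sides. The heights of any two sides of a triangle add up to at least the height of the triangle.
\end{proof}

Each split may need a new row, so we cannot afford to draw many splits one by one. The third operation draws a long sequence of splits on a constant number of rows.

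A \emph{strip} in $G$ is a nonempty sequence of splits. The first is applied to $G$, and each later one is applied to one of the two branches output by the previous split. One branch output by the last split is designated as the \emph{exit} $G^*$. All other outputs that are not split within the strip are \emph{light}; there are two for each split.

Each split of a strip replaces one end of the current root by the apex. We call $u$ and its successive replacements \emph{low}, and $v$ and its replacements \emph{high}. The strip is \emph{proper} if neither the low end nor the high end is replaced exactly once.

\begin{lemma}[Strip]\label{le:strip}
Consider a proper strip in $G$ whose light outputs have total size $L$. Let $\Delta=uvt$ be a pocket for $G$ with base $\overline{uv}$, height $h$, width $w$, and span $\sigma\geq h/30$. Let $\theta\leq10^{-4}$ satisfy $\theta h\geq50$ and $\theta w\geq320L$. There is a refinement whose parts are $G^*$ and the light outputs, such that:
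\begin{enumerate}[(a)]
\item the pocket of $G^*$ is $u^*v^*t$, where $u^*$ and $v^*$ are in the $\theta$-corners at $u$ and $v$, and its area is at least $(1-2\theta)a(\Delta)$;
\item each light output $H$ has a pocket with span at least $\sigma/8$ and area at least $\theta\,a(\Delta)|H|/(8000L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A horizontal shear preserves rows, areas, heights, widths, and the unit spacing of the grid points along a row. Up to such a shear, a translation, and reflections, we may assume that $u=(0,0)$, $v=(0,\sigma)$, and $x(t)=X>0$. Then $X=2a(\Delta)/\sigma\geq w$. Let $D=\theta X\geq320L$.

We have $50\leq\theta h\leq\sigma/300$. The interior of $\Delta$ contains every point with $0<x\leq D$ and $\theta h<y<\sigma-\theta h$. We use eight \emph{levels}: the six rows $r_i=\lfloor i\sigma/7\rfloor$, for $i=1,\dots,6$, and the two bands $|y|\leq\theta h$ and $|y-\sigma|\leq\theta h$. Points on different levels have vertical distance between $\sigma/8$ and $2\sigma$.

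\emph{Runs.} Cut the strip into maximal \emph{runs} of consecutive splits that replace the same end, and let $J$ be their number. There are vertices $p_0,\dots,p_{J+1}$, alternately low and high, with $\{p_0,p_1\}=\{u,v\}$, such that the $j$-th run starts from the root $p_jp_{j-1}$ and ends with the root $p_jp_{j+1}$. Let $L_j$ be the total size of the light outputs of this run.

Place the vertices $p_2,\dots,p_{J-1}$ in order, at grid points with
\[ x(p_{j+1})-x(p_j)\in\Big[\frac{DL_j}{10L},\frac{DL_j}{5L}\Big]. \]
The low ones alternate between the rows $r_1$ and $r_2$, and the high ones between $r_5$ and $r_6$. They all have $x\leq D/5$.

The last two vertices go into corners. For $e\in\{u,v\}$ and $i\in\{2,4\}$, the triangle
\[ e+\frac{i\theta}{5}(t-e)+\frac\theta5(\Delta-e) \]
lies in the $\theta$-corner at $e$, and its $x$-range is $[iD/5,(i+1)D/5]$. By Lemma~\ref{le:basic}(a), its interior contains a grid point. Use $i=4$ to place $p_{J+1}$ and, if $J\geq2$, use $i=2$ to place $p_J$. Here $e=u$ for a low vertex and $e=v$ for a high one. These two vertices lie in the two bands. For every $j=1,\dots,J$ we now have $x(p_{j+1})-x(p_j)\geq DL_j/(10L)$.

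Let $T_j$ be the triangle $p_{j-1}p_jp_{j+1}$. The path $p_1\dots p_{J+1}$ is strictly $x$-monotone. The triangle $T_j$ lies in the vertical slab between $p_{j-1}$ and $p_{j+1}$. It is below the path if $p_j$ is high, and above it if $p_j$ is low. Hence the triangles $T_j$ have disjoint interiors and meet only in common corners and common sides.

\emph{Inside a run.} Fix $j$ and let $p=p_j$. Let $z_0=p_{j-1}$, and let $z_1,\dots,z_m=p_{j+1}$ be the apexes of the run. Let $\ell_i$ be the total size of the two light outputs of its $i$-th split. For a point $z$, let $s(z)=(x(z)-x(p))/|y(z)-y(p)|$. We have $s(z_0)\leq0$ and $s(z_m)\geq DL_j/(20\sigma L)$. Place $z_1,\dots,z_{m-1}$ alternately on the rows $r_3$ and $r_4$, at grid points with
\[ s(z_i)-s(z_{i-1})\in\Big[\frac{D\ell_i}{40\sigma L},\frac{D\ell_i}{20\sigma L}\Big]. \]
This condition allows an interval of length at least $D\ell_i/(320L)\geq1$ on the row, so such points exist. Its lower bound then holds for $i=m$ as well.

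The rows $r_3$ and $r_4$ separate $p$ from $z_0$ and $z_m$. Thus $z_1,\dots,z_{m-1}$ are in the interior of $T_j$, and the triangles $pz_{i-1}z_i$ lie in consecutive wedges of $T_j$ at $p$. As $\sigma D=2\theta a(\Delta)$, we have
\[ a(pz_{i-1}z_i)=\tfrac12\,|y(z_{i-1})-y(p)|\,|y(z_i)-y(p)|\,\big(s(z_i)-s(z_{i-1})\big)\geq\frac{\theta\,a(\Delta)\,\ell_i}{2560L}. \]

The corners of each of these triangles are on three different levels. Indeed, this could only fail if $m=1$, $p_{j-1}\in\{u,v\}$, and $p_{j+1}\in\{p_J,p_{J+1}\}$. But then one end would be replaced exactly once, whereas the strip is proper. Cut each triangle into three at its centroid, and give the pieces on $pz_{i-1}$ and $z_{i-1}z_i$ to the light outputs with those roots. This proves (b).

\emph{The exit.} Let $u^*$ and $v^*$ be the low and the high vertex among $p_J$ and $p_{J+1}$. In barycentric coordinates, the signed area of $u^*v^*t$, relative to that of $uvt$, is at least $(1-\theta)^2-\theta^2=1-2\theta$. In particular, $t$ is to the right of the line through $u^*$ and $v^*$, while $T_J$ is to its left. The triangles $T_1,\dots,T_{J-1}$ lie in the half-plane $x\leq x(p_J)$, and $u^*v^*t$ lies in $x\geq x(p_J)$. Hence $u^*v^*t$ is a valid pocket for $G^*$.
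\end{proof}

A strip that is not proper can be cut before and after the only split that replaces one of the ends. Each of the two remaining pieces replaces only the other end, so it is empty, a single split, or a proper strip. We record this, calling a single split or a proper strip a \emph{step}.

\begin{lemma}\label{le:cut}
Every strip is a concatenation of at most three steps, no two consecutive ones being proper strips.
\end{lemma}

The next two subsections share some terminology. Given a threshold, a rooted $2$-tree is \emph{large} if its size exceeds the threshold, and is \emph{bushy} if none of its branches is large. In particular, a $2$-tree that is not large is bushy. We only split $2$-trees that are not bushy, and always at an apex with a largest branch. A split is \emph{major} if it has at least two large outputs, and \emph{minor} otherwise. The only large output of a minor split is a branch, so consecutive minor splits form a strip.

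\subsection{Preserving the Area}\label{se:area}

We now cut a $2$-tree into small parts while losing only a constant factor, independent of how small the parts are.

\begin{lemma}\label{le:area}
There is a constant $c\in(0,1)$ with the following property. For every integer $k\geq2$ there is $C_k$ such that, if $G$ has size $n$ and $\Delta$ is a pocket for $G$ with span $\sigma\geq C_k$ and width $w\geq C_kn$, then $(G,\Delta)$ has a refinement in which each nontrivial part $B$, with pocket $\Delta_B$ and with $q=|B|/n$, satisfies
\[ q\leq\frac1k,\qquad \sigma(\Delta_B)\geq\frac{c}{k}\,\sigma,\qquad w(\Delta_B)\geq cq\,w,\qquad \sigma(\Delta_B)\,w(\Delta_B)\geq ckq^2\,\sigma w. \]
\end{lemma}

\begin{proof}
By Lemma~\ref{le:basic}(b), we may assume that $h(\Delta)=\sigma$. Use the threshold $n/k$, and split repeatedly until all the parts are bushy. The large $2$-trees that arise form a rooted tree. Its leaves are edge-disjoint, so there are fewer than $k$ of them. Hence there are fewer than $k$ major splits, and the minor splits form fewer than $2k$ maximal strips.

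Make each major split a step. In each maximal strip, make the first split a step and cut the rest by Lemma~\ref{le:cut}. There are fewer than $9k$ steps, and each proper strip starts from a branch output by a single split.

Let $H$ be $G$, an output of a single split, or the exit of a proper strip. Let $o(H)$ be the number of steps applied to $H$ and to its descendants, and define
\[ b(H)=\frac{|H|}{n}+\frac{3\,o(H)+1}{k}. \]
Then $b(G)\leq29$. We draw the steps from the top down, keeping the invariant $a(\Delta_H)\geq b(H)\,a(\Delta)/29$. By Lemma~\ref{le:sub}, it implies $h(\Delta_H)\geq b(H)\sigma/29$ and $w(\Delta_H)\geq b(H)w/29$.

\emph{A single split} of $H$ has outputs with $\sum_ib(H_i)=b(H)-1/k$. Apply Lemma~\ref{le:split} with $a_i=b(H_i)/b(H)$ and $\theta=1/(2k\,b(H))$. We have $\theta h(\Delta_H)\geq\sigma/(58k)$ and $\theta w(\Delta_H)\geq w/(58k)$, so the hypotheses hold if $C_k$ is large. The invariant is kept, and the two new bases have height at least $\sigma/(580k)$. If a proper strip starts from one of the two branches, use Lemma~\ref{le:split}(c) to make the span of its pocket at least half its height.

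\emph{A proper strip} in $H$ has an exit with $b(H^*)=b(H)-L/n-3/k$. Apply Lemma~\ref{le:strip} with
\[ \theta=10^{-4}\cdot\frac{L/n+1/k}{b(H)}\leq10^{-4}. \]
We have $\theta h(\Delta_H)\geq10^{-4}\sigma/(29k)$ and $\theta w(\Delta_H)\geq10^{-4}Lw/(29n)$, so the hypotheses hold if $C_k$ is large. Since $(1-2\theta)b(H)\geq b(H^*)$, the invariant is kept. Each light output $H'$ receives area at least a constant times $a(\Delta)|H'|/n$. The pockets of the exit and of the light outputs have span at least $\sigma(\Delta_H)/8\geq\sigma/(4640k)$.

At the end, for an absolute constant $c_1>0$, each nontrivial part $H$ is bushy and satisfies
\[ a(\Delta_H)\geq c_1\frac{|H|}{n}\,a(\Delta)\qquad\text{and}\qquad\sigma(\Delta_H)\geq\frac{c_1}{k}\,\sigma. \]
Apply Lemma~\ref{le:fan} to it, with $N=k^2$; the hypotheses hold if $C_k$ is large. Each branch $B$ of $H$ has $q\leq1/k$. It gets span at least $c_1\sigma/(3k)$ and width at least $w(\Delta_H)|B|/(32|H|)\geq c_1qw/32$.

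It remains to bound the product of the span and the width. If $q\leq k^{-2}$, then it is at least $c_1^2q\sigma w/(96k)\geq c_1^2kq^2\sigma w/96$. If $q>k^{-2}$, then $|B|\geq|H|/N$ and the span is at least $h(\Delta_H)/6$. The product is then at least
\[ \frac{h(\Delta_H)w(\Delta_H)|B|}{192|H|}\geq\frac{c_1q\,\sigma w}{192}\geq\frac{c_1kq^2\,\sigma w}{192}. \]
The lemma follows with $c=c_1^2/192$, assuming as we may that $c_1\leq1$.
\end{proof}

\subsection{Trading Width for Span}\label{se:trade}

The next lemma is a grid version of the three-point construction of Borrazzo and Frati~\cite{bf}; the inequality on $x$ and $y$ in its proof goes back to Chan~\cite{chan02}. Let $q_0=10^{-5}$.

\begin{lemma}\label{le:three}
There is a constant $C\geq 1$ such that, if $G$ has size $n$ and $\Delta$ is a pocket for $G$ with span $\sigma\geq C$ and width $w\geq Cn$, then $(G,\Delta)$ has a refinement in which each nontrivial part $B$, with $q=|B|/n$, satisfies
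\[ q\leq\frac12,\qquad w(\Delta_B)\geq\frac{q\,w}{C},\qquad\sigma(\Delta_B)\geq\max\{q,q_0\}^{4/5}\,\sigma. \]
\end{lemma}

\begin{proof}
Use the threshold $q_0n$. Starting from $G$, split the current $2$-tree and continue with a largest output, until the current $2$-tree is bushy. The outputs that are left behind are edge-disjoint, and each has size at most $n/2$. Hence there are fewer than $1/q_0$ major splits, and the minor splits form at most $1/q_0$ maximal strips. By Lemma~\ref{le:cut}, the whole sequence consists of at most $4/q_0$ steps.

\emph{Classes.} Give the ends $u$ and $v$ of the root the labels $1$ and $2$. The apex of a single split gets the label in $\{1,2,3\}$ that is missing from the current root. The low and high ends of the exit of a proper strip get the labels of the corresponding ends of the root from which the strip starts. The \emph{class} of an output of a single split is the pair of labels of its root.

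Among the outputs left behind by single splits, let $xn$ and $yn$ be the largest sizes in the classes $\{1,3\}$ and $\{2,3\}$, or $0$ if there is no such output. Suppose that both exist and that the one of size $yn$ is not left behind earlier than the other. The output with which we continue at that moment has size at least $yn$, and is edge-disjoint from both. Thus $x+2y\leq1$. In every case we have $x\leq1/2$ and $y\leq(1-x)/2$, or the same with $x$ and $y$ exchanged. The function $x^{4/5}+((1-x)/2)^{4/5}$ is increasing on $[0,1/2]$, so
\[ x^{4/5}+y^{4/5}\leq2^{-4/5}+4^{-4/5}<0.91. \]
Let $\lambda=x^{4/5}+0.045$, so that $1-\lambda\geq y^{4/5}+0.045$. By Lemma~\ref{le:basic}(c), $\Delta$ contains a pocket $\Delta'=uvt$ with height $\sigma$ and width at least $0.045w$, whose corner $t$ has $y$-coordinate $(1-\lambda)y(u)+\lambda y(v)$. Give $t$ the label $3$.

\emph{Drawing.} Let $\theta=q_0/4000$. We draw the steps in order, starting from $\Delta'$. The third corner of the current pocket always carries the label that is missing from its base. We show that each step keeps at least a fraction $1-4\theta$ of the area of the current pocket, and moves the corner with any given label vertically by at most $5\theta\sigma$.

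For a proper strip this follows from Lemma~\ref{le:strip}(a). For a single split, apply Lemma~\ref{le:split} with $a_i=1-4\theta$ for the output with which we continue and with $a_i=\theta$ for the other two, and place the apex at $t'$. The point $t'$ is within vertical distance $\theta\sigma$ of the old third corner. The point $p$ is in the $4\theta$-corner, of the triangle formed by the base and $t'$, at the corner that $p$ replaces. This proves the assertion.

Consequently, every current pocket has at least half the area of $\Delta'$. Each of its corners, and each point $t'$, is within vertical distance $0.005\sigma$ of the corner of $\Delta'$ with the same label. So the sides with labels $\{1,3\}$, $\{2,3\}$, and $\{1,2\}$ have heights at least
\[ (x^{4/5}+0.035)\,\sigma,\qquad(y^{4/5}+0.035)\,\sigma,\qquad\text{and}\qquad0.99\,\sigma, \]
respectively. In particular, the span of the current pocket is always at least $\sigma/30$. As $\theta$ is a constant and $L\leq n$, the remaining hypotheses of Lemmata~\ref{le:split} and~\ref{le:strip} hold if $C$ is large. Finally, apply Lemma~\ref{le:fan}, with $N=1$, to the last $2$-tree if it is nontrivial.

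\emph{The bounds.} An output left behind by a single split has the required span, by the three estimates above. Its width is at least a constant times $w$, by Lemma~\ref{le:sub}. Every other nontrivial part is a light output of a strip or a branch of the last, bushy, $2$-tree. It has $q\leq q_0$ and span at least $0.035\sigma/8>q_0^{4/5}\sigma$. Its width is at least a constant times $qw$, by Lemmata~\ref{le:strip}(b) and~\ref{le:fan}.
\end{proof}

\begin{lemma}\label{le:iterate}
For every integer $K\geq2$ there is $C'_K$ such that, if $G$ has size $n$ and $\Delta$ is a pocket for $G$ with span $\sigma\geq C'_K$ and width $w\geq C'_Kn$, then $(G,\Delta)$ has a refinement in which each nontrivial part $B$, with $q=|B|/n$, satisfies
\[ q\leq\frac1K,\qquad w(\Delta_B)\geq\frac{q\,w}{C'_K},\qquad\sigma(\Delta_B)\geq\Big(\frac{q_0}{K}\Big)^{4/5}\sigma. \]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{le:three} to $G$ and then, repeatedly, to every nontrivial part of size greater than $n/K$. The depth of this recursion is at most $d=\lceil\log_2K\rceil$. By induction, every part of size $qn$ that arises has width at least $qw/C^d$ and span at least $q^{4/5}\sigma$. So $C'_K=KC^{d+1}$ guarantees the hypotheses of every application. A final part comes from a $2$-tree whose span is at least $K^{-4/5}\sigma$, and the last application loses a factor of at most $q_0^{-4/5}$.
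\end{proof}

\subsection{Proof of Theorem~\ref{th:upper}}\label{se:combine}

Let $c$ be the constant of Lemma~\ref{le:area}. Choose integers $K$ and $k$, in this order, with
\[ K^{1/10}\geq c^{-3}q_0^{-4/5},\qquad k\geq c^{-20},\qquad\sqrt{ck}\geq C'_K. \]
Define $\delta>0$ by $k^{-\delta}=c$, and let $\beta=1-2\delta$. Then $\delta\leq1/20$ and $\beta\geq9/10$. Let $M=\max\{1,C_k,kC'_K/c\}$. We prove the following statement by induction on $n$.

\begin{quote}
A rooted $2$-tree $G$ of size $n$ has a refinement with only trivial parts in every pocket with span $\sigma\geq Mn^\beta$ and width $w\geq Mn^{1+\delta}$.
\end{quote}

There is nothing to prove if $n=1$. For $n>1$, it suffices to find a refinement in which every nontrivial part, of size $Qn$ with $Q<1$, has span at least $Q^\beta\sigma$ and width at least $Q^{1+\delta}w$. Apply Lemma~\ref{le:area}, and consider a nontrivial part $B$ of size $qn$. By the last inequality of that lemma, one of the following cases occurs.

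\emph{Case 1: $\sigma(\Delta_B)\geq\sqrt{ck}\,q\,\sigma$.} We also have $\sigma(\Delta_B)\geq c\sigma/k$. Multiplying this by the square of the first bound gives $\sigma(\Delta_B)\geq(cq)^{2/3}\sigma$. Since $q\leq1/k$, we have $q^{\beta-2/3}\leq k^{-1/5}\leq c\leq c^{2/3}$, and thus $\sigma(\Delta_B)\geq q^\beta\sigma$. Further, $q^\delta\leq c$, so $w(\Delta_B)\geq cqw\geq q^{1+\delta}w$. We keep $B$ as it is.

\emph{Case 2: $w(\Delta_B)\geq\sqrt{ck}\,q\,w$.} Then $w(\Delta_B)\geq C'_Kqw\geq C'_K|B|$ and $\sigma(\Delta_B)\geq c\sigma/k\geq C'_K$. Refine $B$ by Lemma~\ref{le:iterate}. Each resulting nontrivial part has size $Qn$ with $Q\leq1/(kK)$. Its width is at least $Qw\geq Q^{1+\delta}w$. Its span is at least $(q_0/K)^{4/5}c\sigma/k$. We have
\[ c\,q_0^{4/5}K^{\beta-4/5}\geq c\,q_0^{4/5}K^{1/10}\geq c^{-2}=k^{1-\beta}, \]
so this span is at least $(kK)^{-\beta}\sigma\geq Q^\beta\sigma$.

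This completes the induction. Now draw $G$ in the pocket with base from $(0,0)$ to $(0,\lceil Mn^\beta\rceil)$ and third corner $(\lceil Mn^{1+\delta}\rceil,0)$. The area of the drawing is in $O(n^{1+\delta+\beta})=O(n^{2-\delta})$. The size of a $2$-tree is less than twice its number of vertices, so Theorem~\ref{th:upper} follows.

Every graph of treewidth at most $2$ with at least two vertices is a spanning subgraph of a $2$-tree. Hence we obtain the following.

\begin{corollary}
Every $n$-vertex graph of treewidth at most $2$, and in particular every series-parallel graph, has a planar straight-line grid drawing with area in $O(n^{2-\delta})$.
\end{corollary}

This does not extend to planar graphs of treewidth $3$, some of which need quadratic area because they contain linearly many nested triangles~\cite{fpp}.

\section{Conclusions and Open Problems}\label{se:conclusions}

We have shown that the worst-case area of planar straight-line grid drawings of series-parallel graphs is polynomially larger than linear and polynomially smaller than quadratic. We close with three questions.

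\begin{itemize}
\item First, what is the right exponent? We did not optimize either bound. In particular, does $O(n^{3/2})$ area suffice?

\item Second, do series-parallel graphs of bounded degree have straight-line drawings with near-linear area? Our lower bound needs vertices of linear degree, in order to apply Lemma~\ref{le:frati}.

\item Third, can subquadratic area be achieved with linear width? Our drawings have width in $O(n^{1+\delta})$, because each application of Lemma~\ref{le:area} loses a constant factor.
\end{itemize}

\end{document}
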